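\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Reg}{\operatorname{Reg}}
\newcommand{\dlog}{d\log}
\newtheorem{thm}{Theorem}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\title[Completeness for the elliptic KZB equations]
{Completeness of the integral representation of solutions of the elliptic
Knizhnik--Zamolodchikov--Bernard equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

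\begin{abstract}
We prove that every solution of the elliptic
Knizhnik--Za\-mo\-lo\-dchi\-kov--Bernard equations is an integral of the
Felder--Varchenko form, with coefficients in entire solutions of the free
heat equation. This holds for every simple Lie algebra, any number of marked
points and every non-critical complex level. At irrational level, compact
cycles in the configuration space suffice. At rational level we use relative
cycles in a partial compactification, and an example shows that these are
needed. As applications we obtain a continuation theorem and the general
solution of the non-stationary elliptic Calogero--Moser equation with
integer coupling.
\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the Knizhnik--Zamolodchikov--Bernard (KZB) equations
\cite{B} on elliptic curves with marked points, for a simple Lie algebra
and an arbitrary complex shifted level $\kappa\neq0$.

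One of these equations is a heat equation in a variable $\lambda$ of the
Cartan subalgebra, and the space of solutions is infinite dimensional.
Felder and Varchenko \cite{FV} found solutions by integrating an explicit
form $\omega$ over cycles whose coefficients are entire solutions of the
free heat equation. We prove the converse. For $\kappa\notin\Q$ their
integrals give all solutions (Theorem \ref{compact}). For every
$\kappa\neq0$ the same is true if the cycles may reach certain boundary
divisors, along which the integrand is holomorphic (Theorem \ref{main}).
The cycle is obtained from the solution by an inversion formula.

Integral solutions were later derived from Wakimoto modules \cite{KT} and
extended to higher genus for $sl_2$ \cite{EF}. For $sl_2$, one marked point
and positive integer level, Felder, Stevens and Varchenko \cite{FSV} showed
that the integrals span the finite dimensional subspace of conformal blocks.
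We know of no earlier completeness theorem for the whole solution space.
The closest result is in genus zero, where the rank is finite. There
Looijenga \cite{L} and Belkale, Brosnan and Mukhopadhyay \cite{BBM},
building on \cite{SV}, describe the KZ local system for any $\kappa$ by
twisted cohomology with mixed supports. We follow their use of logarithmic
complexes. The idea of pairing a KZB solution with a dual form comes from
the work of Falceto and Gaw\c edzki \cite{FG} on conformal blocks.

The difficulty in genus one is that a general solution has poles in
$\lambda$, while the coefficients of a cycle must be entire. We work near a
translate of the real Cartan subalgebra that avoids the poles, and use the
fact that free solutions on such a set are automatically entire.

Sections \ref{kzb} and \ref{ls} introduce the equations and the cycles, and
Section \ref{ir} states the results. Section \ref{form} establishes the
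properties of $\omega$, including a proof of the key identity announced in
\cite{FV}. The inversion formula is proved in Section \ref{inv}. Section
\ref{cc} treats irrational $\kappa$ by means of a vanishing theorem for
modules over a quantum torus. The last section gives two applications and
the example at rational level.

\section{The Knizhnik--Zamolodchikov--Bernard equation}\label{kzb}
Let $\g=\n_-\oplus\h\oplus\n_+$ be a simple complex Lie algebra. The
invariant form $(\ ,\ )$, with long roots of square $2$, identifies $\h$
with $\h^*$. Let $\h_\R$ be the real span of the roots, $(h_\nu)$ an
orthonormal basis of it, and $\rho$ the half sum of the positive roots. We
write $\partial_h$ for the derivative in $\lambda\in\h$ along $h$, and
$\triangle=\sum\partial_{h_\nu}^2$. For $\alpha>0$ choose real root vectors
$e_\alpha,f_\alpha$ with $(e_\alpha,f_\alpha)=1$, exchanged by the Chevalley
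anti-involution.

Let $V=V_1\otimes\dots\otimes V_n$, $n\geq1$, be a product of finite
dimensional irreducible modules with highest weights $\Lambda_j$, not all
zero. We assume that the zero weight space $V[0]$ is non-zero. The action of
$x$ on the $j$th factor is written $x^{(j)}$. Fix highest weight vectors of
norm one for the contravariant forms, and let $v^0$ be their product. The
product $\langle\ ,\ \rangle$ of these forms is positive definite on the
real form of $V$ generated by $v^0$.

Let $\vartheta(t)=\vartheta_1(t,\tau)$ be the odd Jacobi theta function, and
put
\[
E(t)=\frac{\vartheta(t)}{\vartheta'(0)},\quad
\sigma_w(t)=\frac{\vartheta(w-t)\vartheta'(0)}{\vartheta(w)\vartheta(t)},\quad
\omega_w(t)=\sigma_w(t)\,dt-\frac{\partial_w\sigma_w(t)}{2\pi i}\,d\tau .
\]
For fixed $w$, $\omega_w$ is a closed form in $(t,\tau)$, of period $1$ in
$t$, and
\begin{equation}\label{om}
\omega_w(t+\tau)=e^{2\pi iw}\omega_w(t),\quad
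\omega_{-w}(t)=\omega_w(-t),\quad
dt\wedge\omega_w=\frac{d\tau}{2\pi i}\wedge\partial_w\omega_w .
\end{equation}
The form $\omega_w(t)-dt/t$ is holomorphic at $t=0$. Its restriction to
$t=0$ is denoted by $\omega_w(0)$ and equals
$(\log\vartheta)''(w)\,d\tau/2\pi i$.

Let $B$ be the set of $b=(z_1,\dots,z_n,\tau)$ with
$\operatorname{Im}\tau>0$ and the $z_j$ distinct modulo $\Z+\tau\Z$. The KZB
equations of \cite{FV}, for a function $u(b,\lambda)\in V[0]$, can be
written as
\begin{equation}\label{KZB}
\kappa\,du+\cD u=0,
\end{equation}
where $d$ does not act on $\lambda$ and
\begin{multline*}
\cD=-\frac{d\tau}{4\pi i}\triangle
+\sum_{j,\nu}dz_j\,h_\nu^{(j)}\partial_{h_\nu}
-\sum_{j<l}\sum_\nu\dlog E(z_j-z_l)\,h_\nu^{(j)}h_\nu^{(l)}\\
-\sum_{j,l}\sum_{\alpha>0}\omega_{\alpha(\lambda)}(z_j-z_l)\,
f_\alpha^{(l)}e_\alpha^{(j)} .
\end{multline*}
The coefficients are singular on the {\em root hypersurfaces}
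$\alpha(\lambda)\in\Z+\tau\Z$. By a {\em solution} on an open set
$U\subset B$ we mean a meromorphic solution on $U\times\h$ that is
holomorphic off these hypersurfaces.

\section{The local system}\label{ls}
Write $\sum\Lambda_j=\beta_1+\dots+\beta_m$ with simple roots $\beta_a$. For
$S\subset\{1,\dots,m\}$ put $\beta_S=\sum_{a\in S}\beta_a$. Introduce
variables $t_1,\dots,t_m$ and set
\[
t_{m+j}=z_j,\qquad \mu_a=-\beta_a,\qquad \mu_{m+j}=\Lambda_j .
\]
Let $X\to B$ be the family with fibre $X_b=(\C/(\Z+\tau\Z))^m$. Let
$F\subset X$ be the complement of the diagonals $t_a=t_{a'}$ and $t_a=z_j$.

We consider functions $s(t,b,\lambda)$ that have period $1$ in $t_a$ and are
multiplied by $e^{-2\pi i\beta_a(\lambda)}$ under $t_a\mapsto t_a+\tau$.
They carry the flat connection $\nabla=d+\kappa^{-1}\cD_0$ of \cite{FV}:
\[
\cD_0=-\frac{d\tau}{4\pi i}\triangle+\sum_idt_i\,\partial_{\mu_i}
-\kappa\,\dlog\Phi,\qquad
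\Phi=\prod_{i<l}E(t_i-t_l)^{(\mu_i,\mu_l)/\kappa}.
\]
Let $\cL$ be the sheaf of horizontal sections that are entire in $\lambda$.
These are locally the functions
$\Phi\,g(\lambda-\kappa^{-1}\sum\mu_it_i,\tau)$, where
\begin{equation}\label{heat}
4\pi i\kappa\,\partial_\tau g=\triangle g .
\end{equation}
On each fibre $F_b$, the sheaf $\cL$ is a local system of infinite rank.

Blow up the diagonals
\[
\{t_a=z_j,\ a\in S\}\quad(S\neq\emptyset),\qquad
\{t_a=t_{a'},\ a,a'\in S\}\quad(|S|\geq2)
\]
in order of increasing dimension \cite{FM}, \cite{DP}. We obtain
$\pi:Y\to X$, with $Y$ smooth and proper over $B$. The complement $Y-F$ is
a divisor with simple normal crossings relative to $B$. Its components are
$D_{S,j}$, where $j=0$ refers to diagonals of the second kind. With
$\Lambda_0=0$, the exponent of $\Phi$ along $D_{S,j}$ is $c_{S,j}/\kappa$,
where
\begin{equation}\label{c}
c_{S,j}=\sum_{\substack{a,a'\in S\\a<a'}}(\beta_a,\beta_{a'})
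-(\Lambda_j,\beta_S)
=\tfrac12\bigl(|\Lambda_j+\rho-\beta_S|^2-|\Lambda_j+\rho|^2\bigr).
\end{equation}
We also number the components as $D_i$, with local equations $y_i$, rational
constants $c_i$ and exponents $p_i=c_i/\kappa$. Put
\[
D^0=\bigcup_{p_i=0}D_i,\quad D'=\bigcup_{p_i\neq0}D_i,\quad
D^+=\bigcup_{p_i\in\Z_{>0}}D_i,\quad
Y^\circ=Y-\bigcup_{p_i\notin\Z_{\geq0}}D_i .
\]
The branches of $\Phi$ are holomorphic on $Y^\circ$, so $\cL$ extends to
$Y^\circ$.

An {\em admissible cycle} is an $m$-chain in $Y_b^\circ$ with coefficients
in $\cL$ and boundary in $D^+$. The cycles used in \cite{FV} are the
admissible cycles contained in $F_b$. Since $Y$ and its strata are locally
trivial over $B$, an admissible cycle can be moved to nearby fibres, its
coefficients being continued as sections of $\cL$. The result is called a
{\em horizontal family}.

\section{Integral representation}\label{ir}
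We define the integrand in a slightly more general setting. Let
$x_a\in\n_-$ have weight $-\beta_a$, where for the moment $\beta_a$ is any
positive root. Let $v\in V$ be a product of weight vectors, of total weight
$\sum\beta_a$.

Let $I$ be a distribution of $1,\dots,m$ into $n$ ordered, possibly empty,
lists. If $(a_1,\dots,a_s)$ is the $j$th list, put
\[
t^+_{a_k}=t_{a_{k+1}}\ \ (k<s),\qquad t^+_{a_s}=z_j,\qquad
w_{a_k}=(\beta_{a_1}+\dots+\beta_{a_k})(\lambda),
\]
and apply $x_{a_1}\cdots x_{a_s}$ to the $j$th factor of $v$. Doing this for
all $j$ gives a vector $v_I\in V[0]$. Set
\[
\omega(x_1,\dots,x_m;v)=\sum_I
\omega_{w_1}(t_1-t_1^+)\wedge\dots\wedge\omega_{w_m}(t_m-t_m^+)\;v_I .
\]
This form is closed. It is multiplied by $e^{2\pi i\beta_a(\lambda)}$ under
$t_a\mapsto t_a+\tau$, and it has logarithmic poles on $Y$. The form of
\cite{FV} is
\[
\omega=\omega(\lambda)=\omega(f_{\beta_1},\dots,f_{\beta_m};v^0),
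\]
with the simple roots $\beta_a$ of Section \ref{ls}.

\begin{proposition}[\cite{FV}]\label{key}
For every scalar function $s$ one has $\cD(s\omega)=(\cD_0s)\wedge\omega$.
\end{proposition}

\begin{proposition}\label{poles}
If $c_i\geq0$, then $\omega$, as a form on the total space $Y$, has no pole
along $D_i$.
\end{proposition}

Thus, if $s$ is a section of $\cL$, the form $s\omega$ is holomorphic on
$Y^\circ$ and its pull-back to $D^+$ is zero. In particular $\omega$ can be
integrated over admissible cycles.

A {\em tube} is an $\varepsilon$-neighbourhood $T\subset\h$ of a translate
$\lambda_0+\h_\R$. It is {\em regular} over $U\subset B$ if
$\beta_S(\lambda)\notin\Z+\tau\Z$ on $U\times T$ for all $S\neq\emptyset$.
Every point of $B$ has a neighbourhood over which a regular tube exists: it
suffices to take
$\operatorname{Im}\beta_S(\lambda_0)\notin\Z\operatorname{Im}\tau$ and
$\varepsilon$ small. Positive roots that are not of the form $\beta_S$ may
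be avoided in the same way, and we include this in the definition.

The main results are the following two theorems.

\begin{thm}\label{main}
Let $\kappa\in\C-\{0\}$.

{\rm(a)} For every horizontal family $\gamma$ of admissible cycles,
$\int_\gamma\omega$ is a solution of the KZB equations.

{\rm(b)} Let $u$ be holomorphic and satisfy \eqref{KZB} on $U\times T$,
where $T$ is a regular tube. Then near any point of $U$ there is a
horizontal family $\gamma$ of admissible cycles such that
$u=\int_\gamma\omega$. In particular, every solution is locally of this
form.
\end{thm}

\begin{thm}\label{compact}
If $\kappa\notin\Q$, the cycles in Theorem \ref{main}{\rm(b)} can be chosen
in the configuration space $F$.
\end{thm}

Part (b) of Theorem \ref{main} rests on the following inversion formula.

\begin{proposition}\label{inversion}
There is a constant positive definite operator $G$ on $V[0]$ with the
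following property. If $u$ satisfies \eqref{KZB} on $U\times T$, the form
$\varphi_u=\langle\omega(-\lambda),u\rangle$ is $\nabla$-closed. Near any
point of $U$, its Poincar\'e dual is a horizontal family $\gamma_u$ of
admissible cycles, and
\[
\int_{\gamma_u}\omega=\pm(2\pi i\kappa)^m\,Gu .
\]
The sign depends only on $m$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
(a) By Proposition \ref{key}, $\kappa\,d(s\omega)+\cD(s\omega)=0$ for
sections $s$ of $\cL$. Integrate this over the family. Stokes' formula gives
no boundary term, since $s\omega$ pulls back to zero on $D^+$. Hence
$u=\int_\gamma\omega$ satisfies \eqref{KZB}.

The function $u$ is meromorphic, with poles only on hypersurfaces
$\beta_S(\lambda)\in\Z+\tau\Z$. Suppose it has a pole of order $k\geq1$ on a
component that is not a root hypersurface. Since $(\beta_S,\beta_S)>0$,
$\triangle u$ has a pole of order $k+2$ there. No other term of \eqref{KZB}
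can cancel it, so such poles do not occur.

(b) By (a) and Proposition \ref{inversion}, $G$ preserves the space of germs
of functions satisfying \eqref{KZB} on the tube. So does $G^{-1}$, which is
a polynomial in $G$. Take
$\gamma=\pm(2\pi i\kappa)^{-m}\gamma_{G^{-1}u}$.
\end{proof}

\section{Properties of the integrand}\label{form}
Let $\zeta$ be a difference of two of the points, and write a form as
$\psi=\dlog\zeta\wedge\psi'+\psi''$ with $\psi',\psi''$ regular along
$\zeta=0$. We denote the restrictions of $\psi'$ and $\psi''$ to $\zeta=0$
by $\Res\psi$ and $\Reg\psi$. They do not change if $\dlog\zeta$ is replaced
by $\dlog E(\zeta)$.

It is immediate from the definition that $\omega(x_1,\dots,x_m;v)$ is skew
under permutations of the pairs $(t_a,x_a)$, and that
\begin{equation}\label{res}
\begin{aligned}
\Res_{t_1=z_j}\omega(x_1,x_2,\dots;v)&=\omega(x_2,\dots;x_1^{(j)}v),\\
\Res_{t_1=t_2}\omega(x_1,x_2,\dots;v)&=\omega([x_1,x_2],x_3,\dots;v).
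\end{aligned}
\end{equation}

\begin{proof}[Proof of Proposition \ref{key}]
In this proof $\omega=\omega(x_1,\dots,x_m;v)$, where the $x_a$ are simple
root vectors and $v$ is any product of weight vectors. We let $\mu_{m+j}$ be
the weight of the $j$th factor of $v$.

Apply the last identity of \eqref{om} to each factor of each term of
$\omega$. In the $j$th list, the forms $w_a\,d(t_a-t_a^+)$ add up to
$\sum_a\beta_a(\lambda)(dt_a-dz_j)$. It follows that for $h\in\h$
\begin{equation}\label{first}
-\frac{d\tau}{2\pi i}\wedge\partial_h\omega
+\sum_jdz_j\wedge h^{(j)}\omega=\sum_i\mu_i(h)\,dt_i\wedge\omega .
\end{equation}
By the Leibniz rule and \eqref{first},
$\cD(s\omega)-(\cD_0s)\wedge\omega=s\Theta$, where
\[
\Theta=\cD\omega+\sum_{i<l}(\mu_i,\mu_l)\,\dlog E(t_i-t_l)\wedge\omega .
\]
Introduce an extra variable $t_0$ and put
\[
\Xi(x_1,\dots,x_m;v)=\Theta+\sum_{l}\sum_{\alpha>0}
\Reg_{t_0=z_l}\omega(f_\alpha,x_1,\dots,x_m;e_\alpha^{(l)}v).
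\]
We show by induction on $m$ that $\Xi=0$. For $v=v^0$ this says that
$\Theta=0$. For $m=0$ the Cartan terms of $\Theta$ cancel, and its remaining
terms cancel the double sum.

Let $m\geq1$. From \eqref{res} we get
\begin{equation}\label{rtheta}
\Res_{t_1=z_j}\Theta=-\Theta(x_2,\dots;x_1^{(j)}v)
-(\beta_1,\mu_{m+j})\Reg_{t_1=z_j}\omega .
\end{equation}
The operation $\Res_{t_1=z_j}$ commutes with $\Reg_{t_0=z_l}$ if $l\neq j$.
For $l=j$ we have, on the forms in question,
\[
\Res_{t_1=z_j}\Reg_{t_0=z_j}=\Reg_{t_0=z_j}\Res_{t_1=z_j}
+\Reg_{t_1=z_j}\Res_{t_0=t_1}.
\]
Indeed, near $t_0=t_1=z_j$ these forms are combinations of $1$,
$\dlog(t_0-z_j)$, $\dlog(t_1-z_j)$, $\dlog(t_0-t_1)$ and their products,
with holomorphic forms as coefficients. On the third and fourth of these,
both sides give the restriction of the coefficient. On all the others both
sides vanish.

Therefore the residue of the double sum is minus the corresponding sum in
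$\Xi(x_2,\dots;x_1^{(j)}v)$, plus
\begin{equation}\label{extra}
\sum_{\alpha>0}\Reg\Bigl(\omega(f_\alpha,x_2,\dots;[e_\alpha,x_1]^{(j)}v)
+\omega([f_\alpha,x_1],x_2,\dots;e_\alpha^{(j)}v)\Bigr),
\end{equation}
with $\Reg$ taken in the first variable at $z_j$. The Casimir tensor
commutes with $x_1$. As $\beta_1$ is simple, the component of this relation
in $\n_-\otimes\g$ reads
\[
\sum_{\alpha>0}\bigl(f_\alpha\otimes[e_\alpha,x_1]
+[f_\alpha,x_1]\otimes e_\alpha\bigr)=x_1\otimes\beta_1 .
\]
So \eqref{extra} cancels the last term of \eqref{rtheta}, and
\[
\Res_{t_1=z_j}\Xi=-\Xi(x_2,\dots;x_1^{(j)}v)=0 .
\]
By skew symmetry, $\Xi$ has no pole on any divisor $t_a=z_j$.

Next, $\Xi$ has the same multipliers as $\omega$. This is clear for the
double sum. Under $t_a\mapsto t_a+\tau$, the form
$\sum(\mu_i,\mu_l)\dlog E(t_i-t_l)$ increases by
\[
\eta=\pi i(\beta_a,\beta_a)\,d\tau-2\pi i\sum_i(\beta_a,\mu_i)\,dt_i ,
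\]
while \eqref{first} gives
$\cD(e^{2\pi i\beta_a(\lambda)}\omega)
=e^{2\pi i\beta_a(\lambda)}(\cD\omega-\eta\wedge\omega)$. These two
corrections cancel.

Now translate all the $t_a$ by the same number. The coefficients of $\Xi$
not involving $d\tau$ are entire functions of this number, with multipliers
$1$ and $e^{2\pi i\sum\beta_a(\lambda)}$. For generic $\lambda$ they must
vanish. The same argument then applies to the remaining coefficients.
\end{proof}

\begin{proof}[Proof of Proposition \ref{poles}]
Let $D_i=D_{S,j}$, let $Z$ be the corresponding diagonal, and put $V_0=\C$.
Let $A=\bigoplus A^d$ be the algebra generated by the forms
$\dlog(t_k-t_l)$ of the hyperplanes containing $Z$. An element of $A^d$ is
determined by its $d$-fold iterated residues \cite[Section 2]{SV}.

Near a generic point of $Z$ we have $\omega=\sum\theta\wedge Q_\theta$, with
$\theta\in A$ and holomorphic forms $Q_\theta$. The leading term
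$\ell(\omega)=\sum\theta\otimes Q_\theta|_Z$ is well defined, since it is the
restriction of $\omega$ to the exceptional divisor as a logarithmic form. It
commutes with residues and with permutations of the variables in $S$. Let
$\ell_d$ be its component in $A^d$. The residue of $\omega$ along $D_i$ is
$\iota\ell(\omega)$, where the odd derivation $\iota$ of $A$ sends each
generator to $1$.

By \eqref{res}, a $d$-fold residue of $\omega$ along these hyperplanes is,
up to sign, a form $\omega(x_1,\dots,x_k,\dots;v')$. Here $k=|S|-d$, the
elements $x_1,\dots,x_k\in\n_-$ are attached to the surviving variables of
$S$, and only the $j$th factor $v'_j$ of $v'$ has changed. The weight of
$x_1\otimes\dots\otimes x_k\otimes v_j'$ is $\Lambda_j-\beta_S$. Both
$\ell_0$ and $\iota\ell_1$ of this form are skew in $x_1,\dots,x_k$, because
permutations of the surviving variables fix $Z$ pointwise. Hence they
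vanish unless $\Lambda_j-\beta_S$ is a weight of
$\bigwedge^k\n_-\otimes V_j$.

Suppose that $\iota\ell_{d+1}(\omega)\neq0$. Taking $d$ residues of this
form, and $d+1$ residues of $\ell_{d+1}(\omega)$, we see that
$\Lambda_j-\beta_S$ occurs in $\bigwedge^k\n_-\otimes V_j$ for two
consecutive values of $k$.

We finish with an argument of Kostant \cite{Ko}. The character of
$\bigwedge\n_-$ is $e^{-\rho}$ times that of the irreducible module
$V_\rho$. So $\Lambda_j+\rho-\beta_S$ has multiplicity at least two in
$V_\rho\otimes V_j$. It is therefore not an extremal weight, and is strictly
shorter than $\Lambda_j+\rho$. By \eqref{c}, $c_i<0$.
\end{proof}

\section{The inversion formula}\label{inv}
We first prove two lemmas, which turn closed forms defined on a tube into
cycles with entire coefficients.

\begin{lemma}\label{tube}
Let $O$ be a disc in the $\tau$-plane and $T$ a tube. The operator
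$4\pi i\kappa\,\partial_\tau-\triangle$ is surjective on holomorphic
functions on $O\times T$. Every element of its kernel extends
holomorphically to $O\times\h$.
\end{lemma}

\begin{proof}
A non-zero operator with constant coefficients is surjective on holomorphic
functions on any convex open set. This is the existence theorem for systems
on convex sets \cite{Ma}, applied to the operator together with the
Cauchy--Riemann operators.

The second statement is an instance of the continuation theorems of
\cite{BS}. Here is a direct proof, by the classical device of adding a
variable. We may assume $\lambda_0=0$. If $g$ satisfies \eqref{heat}, then
by Cauchy's estimates in $\tau$ the series
\[
\tilde g(r,\lambda,\tau)=\sum_{k\geq0}
\frac{(-4\pi i\kappa)^kr^{2k}}{(2k)!}\,\partial_\tau^kg(\lambda,\tau)
\]
converges locally uniformly for all $r$. It is harmonic in
$(r,\lambda)\in\R\times\h_\R$. Poisson's formula on a real ball of radius
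$N$ continues it to the complex ball of radius $N/3$, holomorphically in
$\tau$. Let $N\to\infty$ and put $r=0$.
\end{proof}

Fix $\lambda_0$ and work over a small $U\subset B$. Let $\mathcal O^T$ be
the sheaf on $Y$ of functions, with the multipliers of Section \ref{ls},
that are locally holomorphic in $Y$ and in some tube around
$\lambda_0+\h_\R$. Consider the complexes
\[
\cC=(\Omega_Y^\bullet(\log D')\otimes\mathcal O^T,\nabla),\qquad
\cC'=\cC(-D').
\]
Sections of $\cL$ vanish on $D^+$. So multiplication maps
$\Omega_{Y^\circ}^\bullet(\log D^+)\otimes_\C\cL$, extended by zero to $Y$,
into $\cC'$.

\begin{lemma}\label{complex}
This map and the inclusion $\cC'\subset\cC$ are quasi-isomorphisms.
Consequently, restricting sheaves to $Y_b$,
\[
H^m(Y_b,\cC)\cong H^m(Y_b,\cC')\cong
H_m(Y_b^\circ,D^+\cap Y_b^\circ;\cL).
\]
\end{lemma}

\begin{proof}
Near a point $P$ write $\Phi=\Phi_0\prod y_i^{p_i}$, where $\Phi_0$ is a
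unit and the product is over the components of $D'$ through $P$. Make the
substitution
\[
s=\Phi_0\,g\Bigl(y,b,\lambda-\kappa^{-1}\sum_i\mu_i(t_i-t_i(P))\Bigr).
\]
It preserves the stalk of $\mathcal O^T$, since the shift vanishes at $P$.
It turns $\nabla$ into
\[
d-\sum p_i\,\dlog y_i-\frac{d\tau}{4\pi i\kappa}\triangle .
\]
Expand in powers $y^k$ of these coordinates. Contraction with
$y_i\partial_{y_i}$ is a homotopy between $0$ and multiplication by
$k_i-p_i$, and the non-zero numbers $k_i-p_i$ have bounded inverses.

If $P\notin Y^\circ$, some $p_i$ is not in $\Z_{\geq0}$, and both complexes
are acyclic at $P$. Otherwise both retract onto the terms with $k=p$. The
Poincar\'e lemma removes the remaining variables other than $\tau$. We are
left with the exterior algebra on the $\dlog y_i$, tensored with the two
term complex of Lemma \ref{tube}. By that lemma, the cohomology of the two
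term complex is $\cL_P$. This agrees with the cohomology of
$\Omega^\bullet(\log D^+)\otimes\cL$, and proves the first statement.

Thus $H^m(Y_b,\cC)$ is the compactly supported cohomology of $Y_b^\circ$
with coefficients in the derived direct image of $\cL$ from
$Y_b^\circ-D^+$. Poincar\'e--Lefschetz duality identifies it with relative
homology.
\end{proof}

\begin{proof}[Proof of Proposition \ref{inversion}]
{\em The cycle.} Proposition \ref{key} is an identity between differential
operators in $\lambda$. Take formal transposes with respect to $\lambda$ and
$\langle\ ,\ \rangle$, and then replace $\lambda$ by $-\lambda$. This
operation fixes $\cD_0$. It also fixes $\cD$, since it exchanges $e_\alpha$
with $f_\alpha$ and $\omega_{-w}(t)=\omega_w(-t)$. We obtain
\[
\cD_0\langle\omega(-\lambda),u\rangle
=\langle\cD u\wedge\omega(-\lambda)\rangle .
\]
As $d\omega=0$, equation \eqref{KZB} gives $\nabla\varphi_u=0$. The form
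$\varphi_u$ has the required multipliers. By Proposition \ref{poles} it is
a section of $\cC^m$.

Lemma \ref{complex} now gives a relative homology class in each fibre.
Represent it in one fibre by an admissible cycle, and extend this to a
horizontal family $\gamma_u$. Both $\gamma_u$ and $\varphi_u$ define
sections of the $m$th direct image of $\cC$ on $B$. Since $Y\to B$ is
proper, these sections have the same germ, so they agree on nearby fibres.

{\em The integral as a pairing of forms.} Fix $b$ and
$\lambda\in\lambda_0+\h_\R$. Let $\cE$ be the complex of smooth forms on
$Y_b$ with logarithmic poles along $D'$ and coefficients holomorphic on a
tube. Its differential is the fibre part of $\nabla$, which now includes
$\bar\partial$. Put $\cE'=\cE(-D')$.

For $\eta\in\cE'$ of degree $m$, the form $\eta\wedge\omega$ is smooth on
$Y_b$, and only the $(0,m)$ component of $\eta$ contributes to it. Put
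\[
J(\eta)=\int_{Y_b}\eta\wedge\omega .
\]
This vanishes on exact forms, because the $(0,m)$ component of $\nabla\psi$
is $\bar\partial\psi^{0,m-1}$.

The class dual to $\gamma_u$ is represented by a closed $\cL$-valued form
$\eta$ with compact support in $Y_b^\circ$ and logarithmic poles on $D^+$.
The de Rham form of Poincar\'e--Lefschetz duality gives
$\int_{\gamma_u}\omega=\pm J(\eta)$. By construction, $\eta$ lies in $\cE'$
and is cohomologous to $\varphi_u$ in $\cE$.

{\em Localization.} We compute $J(\eta)$ by the residue method for twisted
intersection numbers \cite{CM}, \cite{Mat}, allowing for the
$\lambda$-derivatives in $\nabla$.

For each component $D_i$ of $D'$ choose a smooth logarithmic vector field
$\xi_i$ of type $(1,0)$, supported in a thin neighbourhood $N_i$ of $D_i$.
We require that near $D_i$ it equals $y_i\partial_{y_i}$ modulo $y_i$ times
logarithmic fields. This condition is independent of coordinates, so such
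fields exist by a partition of unity. We may also assume that no $m+1$ of
the $N_i$ meet, and that $m$ of them meet only in small charts around the
$m$-fold points of $D'$. In these charts we take
$\xi_i=\chi(|y_i|)\,y_i\partial_{y_i}$, with a cutoff $\chi$ equal to $1$
near $0$.

Let $\iota_i$ be contraction with $\xi_i$. Then
\[
\nabla\iota_i+\iota_i\nabla=\mathrm{Lie}_{\xi_i}-\dlog\Phi(\xi_i)
+\kappa^{-1}\sum_a dt_a(\xi_i)\,\partial_{\mu_a}\equiv-p_i
\pmod{y_i}.
\]
This congruence holds on $\cE$, and also on $\cE$ twisted by other
components of $D'$. Hence the product $\Pi$ of the operators
\[
\Pi_i=1+p_i^{-1}(\nabla\iota_i+\iota_i\nabla)
\]
maps $\cE$ to $\cE'$. It is homotopic to the identity both on $\cE$ and on
$\cE'$. So $\eta$, $\Pi\eta$ and $\Pi\varphi_u$ are cohomologous in $\cE'$,
and $J(\eta)=J(\Pi\varphi_u)$.

The operator $\Pi_i-1$ is supported in $N_i$. It is the sum of an operator
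that preserves type and of $p_i^{-1}$ times contraction with
$\bar\partial\xi_i$, which has type $(-1,1)$. On the fibre, $\varphi_u$ has
type $(m,0)$. A term of type $(0,m)$ in $\Pi\varphi_u$ therefore uses $m$
such contractions, and by the choice of supports it uses nothing else. Near
an $m$-fold point, where
$\varphi_u=\phi(y)\,\dlog y_1\wedge\dots\wedge\dlog y_m$, this term is
\[
\pm\frac{\phi(y)}{p_1\cdots p_m}\;
\bar\partial\chi(|y_1|)\wedge\dots\wedge\bar\partial\chi(|y_m|).
\]
Cauchy's formula gives
\begin{equation}\label{sum}
J(\eta)=\pm(2\pi i\kappa)^m\sum_P
\frac{\langle r_P,u\rangle\,r_P}{\prod_{D_i\ni P}c_i},
\end{equation}
where $P$ runs over the $m$-fold points of $D'$ and $r_P$ is the $m$-fold
residue of $\omega$ at $P$.

{\em Positivity.} Each $P$ lies over a point where every $t_a$ equals some
$z_j$. We use lifts for which these equalities hold in $\C$. Near $P$, each
factor of $\omega$ is then $\dlog$ of a monomial in the $y_i$ plus a
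holomorphic form. So $r_P$ is an integer combination of the vectors $v_I$.
It is real and independent of $b$ and $\lambda$, and it is also the residue
of $\omega(-\lambda)$, as was used in \eqref{sum}.

By Proposition \ref{poles}, $r_P=0$ unless all the $c_i$ at $P$ are
negative. So \eqref{sum} is the required formula, with
\[
G=\sum_P\frac{\langle r_P,\,\cdot\,\rangle\,r_P}{\prod_{D_i\ni P}|c_i|} .
\]
It remains to see that the $r_P$ span $V[0]$. Given $I$, consider the chart
of $Y_b$ in which $t_{a_k}-z_j=y_{a_1}\cdots y_{a_k}$ for each list
$(a_1,\dots,a_s)$. By \eqref{res}, the residue at its origin is $\pm v_I$,
and these vectors span $V[0]$. Hence $G$ is positive definite.

We have proved the formula for $\lambda\in\lambda_0+\h_\R$. It extends to
the tube by analytic continuation.
\end{proof}

\section{Compact cycles}\label{cc}
In this section $\kappa\notin\Q$, so that $D^+$ is empty. We must remove the
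part of a cycle that meets $D^0$. Fix $b$ and omit it from the notation.

Let $W$ be the space of solutions of \eqref{heat} that are entire in the
first argument and are defined near the given $\tau$. On the preimage of $F$
in $\C^m$ we have $\cL=\cL_1\otimes W$, where $\cL_1=\C\Phi$ has rank one.
The translations of $t_a$ by $1$ and by $\tau$ act on $W$, up to scalars, by
\[
g(w)\mapsto g(w+\beta_a/\kappa),\qquad
g(w)\mapsto e^{2\pi i\beta_a(w)+\pi i(\beta_a,\beta_a)\tau/\kappa}
g(w+\tau\beta_a/\kappa).
\]
So $W$ is a module over a twisted group algebra $R$ of the lattice
$(\Z+\tau\Z)^m$, that is, over a quantum torus. Heisenberg local systems of
this kind are studied in \cite{BPS}.

For $\delta\in\Z+\tau\Z$, let $U_{\delta,S}$ be the basis element of $R$
that translates the $t_a$, $a\in S$, by $\delta$. If $\delta\cdot\delta'$
denotes the intersection number, then
\begin{equation}\label{comm}
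U_{\delta,S}U_{\delta',S'}=
e^{2\pi i(\delta\cdot\delta')(\beta_S,\beta_{S'})/\kappa}\,
U_{\delta',S'}U_{\delta,S}.
\end{equation}

The lattice acts projectively on $\cL_1$, with the inverse cocycle. By a
{\em twisted} sheaf we mean a sheaf on $\C^m$ with a projective action
having that cocycle. Locally on $X$ it is an ordinary sheaf, so direct
images and the perverse $t$-structure are defined as usual. If $K$ is
twisted and $N$ is an $R$-module, $K\otimes N$ descends to $X$. We stratify
$X$ by the diagonals and consider only complexes that are constructible, of
finite rank, for this stratification.

\begin{lemma}\label{vanish}
If $\cP$ is a twisted perverse sheaf and $N$ is any $R$-module, then
$H^i(X,\cP\otimes N)=0$ for $i\neq0$.
\end{lemma}

This is a non-commutative counterpart of generic vanishing \cite{KW},
\cite{BSS}. The last step of the proof is the familiar obstruction to small
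modules over a quantum torus; compare \cite{MP}.

\begin{proof}
A stratum $Z$ of dimension $k$ is a configuration space of $k$ clusters of
variables on the punctured curve. It is affine, so it has the homotopy type
of a finite complex of dimension at most $k$. Let $\cM$ be a twisted local
system of finite rank on $Z$. We claim that
\begin{equation}\label{claim}
H_i(Z,\cM\otimes R)=0\qquad(i<k).
\end{equation}

Fix a primitive $\delta$. The non-zero polynomials in the individual
elements $U_{\delta,S}$, $S\neq\emptyset$, generate a commutative
multiplicative set $\Sigma_\delta$. It is stable under conjugation by basis
elements of $R$. It is thus an Ore set, and the localization $R_\delta$ is
flat over $R$.

Fibre the elliptic curve by circles of class $\delta$. This gives a map
$Z\to(S^1)^k$. Consider one of its fibres, and suppose that a circle
containing no $z_j$ is occupied. Let $S$ be the set of variables on that
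circle. Rotating them together exhibits the fibre as $S^1$ times a disjoint
union of open cells. The monodromy of $\cM\otimes R_\delta$ around $S^1$ is
$\Gamma\otimes U_{\delta,S}^{\pm1}$, for an invertible matrix $\Gamma$. The
determinant $\det(\Gamma U_{\delta,S}^{\pm1}-1)$ is invertible in
$R_\delta$, so this fibre has no compactly supported cohomology.

Only finitely many fibres remain. In each of them all occupied circles are
cut open at points $z_j$, so the fibre is a disjoint union of open
$k$-cells. Hence $H_c^*(Z,\cM\otimes R_\delta)$ is concentrated in degree
$k$. By Poincar\'e duality and flatness, every element of
$H_i(Z,\cM\otimes R)$, $i<k$, is killed by an element of $\Sigma_\delta$.

Suppose that this module is non-zero, and let $M$ be a simple subquotient.
For every primitive $\delta$, some $U_{\delta,S}$ has an eigenvector in $M$.
Its eigenvectors span a submodule, so it acts locally finitely on $M$. There
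are only finitely many sets $S$. Hence the same $S$ occurs for two
non-proportional classes $\delta,\delta'$.

Since $(\beta_S,\beta_S)$ is a positive rational number, the scalar in
\eqref{comm} is then not a root of unity. Applying the powers of
$U_{\delta',S}$ to an eigenvector of $U_{\delta,S}$ gives eigenvectors with
distinct eigenvalues. This contradicts the local finiteness of
$U_{\delta',S}$ and proves \eqref{claim}.

The cellular chain complex of $\cM\otimes R$ consists of free modules in
degrees $0,\dots,k$. By \eqref{claim}, it is homotopy equivalent to a
projective module in degree $k$. Tensoring with $N$ shows that
$H^*_c(Z,\cM\otimes N)$ is concentrated in degree $k$. The same argument
applies to the dual of $\cM$ and the opposite algebra, which corresponds to
$-\kappa$. Taking homomorphisms into $N$ then shows that
$H^*(Z,\cM\otimes N)$ is also concentrated in degree $k$.

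Finally, the restriction of $\cP$ to $Z$ lies in degrees $\leq-k$, and its
exceptional restriction lies in degrees $\geq-k$. Filtering by strata, the
first fact gives the vanishing for $i>0$ and the second gives it for $i<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{compact}]
The local system $\cL_1$ extends across $D^0$ and has non-trivial monodromy
around each component of $D'$. So the intermediate extension of $\cL_1[m]$
to $Y$ is its extension by zero from $Y^\circ$. Let $K$ be the direct image
of this perverse sheaf under $\pi$. The inclusion $j:F\to X$ is affine, and
there are natural maps
\[
j_!\cL_1[m]\longrightarrow K\longrightarrow Rj_*\cL_1[m],
\]
whose outer terms are perverse. Applying $H^0(X,\,\cdot\otimes W)$ gives
\begin{equation}\label{seq}
H_m(F,\cL)\longrightarrow H_m(Y^\circ,\cL)\longrightarrow
H_m(Y^\circ,D^0\cap Y^\circ;\cL).
\end{equation}
For the last term we use again that the monodromy around the components of
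$D'$ is a scalar different from $1$.

We need the decomposition theorem in the following form \cite{Mo}. The
direct image of a simple perverse sheaf under a projective morphism of
complex quasi-projective varieties is a direct sum of shifted simple
perverse sheaves. It applies locally on $X$, where $\pi$ is the wonderful
model of a linear arrangement.

Thus ${}^pH^0K$ is locally the direct sum of $j_{!*}\cL_1[m]$ and of
perverse sheaves supported outside $F$. The latter have no non-zero maps to
$Rj_*\cL_1[m]$. Hence $j_!\cL_1[m]$ and ${}^pH^0K$ have the same image in
$Rj_*\cL_1[m]$.

By Lemma \ref{vanish}, $H^0(X,\,\cdot\otimes W)$ is exact on twisted
perverse sheaves, and it takes the same value on $K$ and on ${}^pH^0K$. So
the first two groups of \eqref{seq} have the same image in the third.

By the exact sequence of the pair, every admissible cycle is therefore
homologous to the sum of a cycle in $F$ and a cycle in $D^0\cap Y^\circ$.
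The second cycle can be moved horizontally inside $D^0$. On each fibre, the
holomorphic $m$-form $s\omega$ pulls back to zero on the hypersurface $D^0$.
So the second cycle contributes nothing to the integral.
\end{proof}

\section{Examples, applications}\label{ea}

\noindent{\bf A. Analytic continuation.}
The coefficients of an admissible cycle are entire in $\lambda$. Theorem
\ref{main} therefore has the following consequence.

\begin{corollary}
Let $\kappa\neq0$. A holomorphic function satisfying the KZB equations on
$U\times T$, with $T$ a regular tube, continues to a single-valued
meromorphic solution on $U\times\h$. Its poles lie on the root
hypersurfaces, and their orders are bounded by a constant depending only on
$V$.
\end{corollary}

Indeed, all the poles come from $\omega$.

\medskip
\noindent{\bf B. Non-stationary $N$-body systems.}
Let $\g=sl_N$, $n=1$ and $V=S^{kN}\C^N$, with $k\geq1$. The space $V[0]$ is
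one dimensional, and $f_\alpha e_\alpha$ acts on it by $k(k+1)$. The KZB
equations become the non-stationary elliptic Calogero--Moser equation
\begin{equation}\label{CM}
4\pi i\kappa\,\partial_\tau u=\triangle u
+2k(k+1)\sum_{i<j}(\log\vartheta)''(\lambda_i-\lambda_j)\,u ,
\end{equation}
on the hyperplane $\sum\lambda_i=0$.

\begin{corollary}
Let $\kappa\neq0$. Every solution of \eqref{CM} that is holomorphic off the
hypersurfaces $\lambda_i-\lambda_j\in\Z+\tau\Z$ is, locally in $\tau$, a
finite sum of integrals
\[
\int\Phi\;g\Bigl(\lambda-\kappa^{-1}\sum\mu_it_i,\tau\Bigr)\,\omega
\]
of dimension $kN(N-1)/2$, where the functions $g$ are entire solutions of
\eqref{heat}. If $\kappa\notin\Q$, the chains of integration can be chosen
in $F$.
\end{corollary}

Theorem \ref{main} gives the solution of the corollary directly when it is
meromorphic. In general it applies on a tube, and the resulting equality
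continues to the connected complement of the hypersurfaces.

\medskip
\noindent{\bf C. Relative cycles are necessary.}
Take $\g=sl_2$, $n=1$, $\Lambda_1=\alpha$, $z_1=0$ and $\kappa=-2$. Then
$m=1$, $\Phi=E(t)$ and $D^+=\{t=0\}$. With $x=\alpha(\lambda)$, the
integrand on a fibre is
\[
\frac{\vartheta(x-t)\,g(x-t,\tau)}{\vartheta(x)}\,dt\;f_\alpha v^0 .
\]
The $x$-derivative of the numerator is minus its $t$-derivative. So for a
cycle in $F$ the product $\vartheta(x)u$ does not depend on $x$, and $u$ is
proportional to $1/\vartheta(x)$.

The segment $[0,1]$ with $g=1$ is an admissible cycle. It gives the solution
\[
u=\frac1{\vartheta(x)}\int_0^1\vartheta(x-t)\,dt\;f_\alpha v^0 ,
\]
for which $\partial_x(\vartheta u)=2\vartheta(x)f_\alpha v^0\neq0$. Hence
the hypothesis on $\kappa$ in Theorem \ref{compact} cannot be dropped.

We have not determined the rational values of $\kappa$ for which compact
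cycles suffice, nor the kernel of the integration map.

\end{document}
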